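\documentclass[12pt]{amsart}
\usepackage[hmargin=0.8in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Stock rationing with IFR production times]{Optimal Stock Rationing in a Make-to-Stock Queue with Backorders and IFR Production Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} A single machine produces one item to stock for several customer classes with different backorder costs. The optimal production and allocation policy is known for exponential production times and has remained open for other distributions. We determine it, under the long-run average cost criterion, whenever production consists of stages whose durations have an increasing failure rate (IFR). This covers the $M/G/1$ model with IFR production times, including $M/D/1$, and the $M/E_r/1$ model with or without interruptions. Demand may arrive in bounded batches that are dependent across classes. The optimal policy has one base-stock level and one rationing level per class, all measured in stock plus work in progress, and the levels are given by a recursion over the classes. The IFR assumption cannot be dropped: with hyperexponential production times, the best policy with base-stock production can exceed the optimal cost by an arbitrarily large factor.

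\smallskip
\noindent AMS 2020 Subject Classifications: 90B05, 90B22, 93E20, 60K25.

\section{Introduction}

A manufacturer with limited capacity often serves customers for whom waiting is not equally costly. The same spare part, for example, may be needed for an emergency repair and for routine maintenance. When stock is short, it can pay to let a low-priority order wait even though a unit is on the shelf. This practice is called stock rationing. Its merit depends on how soon the next unit will be finished, and hence on the distribution of production times.

The standard model for this decision is the multiclass make-to-stock queue with backorders. For Poisson demand and exponential production times, Ha \cite{Ha97} studied two classes. De V\'ericourt, Karaesmen and Dallery \cite{VKD} then solved the problem for any number of classes. They showed that a base-stock production rule, combined with one reserve level for each class, is optimal.

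Much less is known for other production times. Gayon, de V\'ericourt and Karaesmen \cite{GVK} considered Erlang distributions. They obtained partial structural results when production can be interrupted. They described the optimal policy completely for a variant in which production never stops and surplus units are diverted to a salvage market. Abouee-Mehrizi, Balc{\i}o\u{g}lu and Baron \cite{ABB} analyzed the policy of \cite{VKD} for general production times, and pointed out that the optimal policy for the $M/G/1$ model is unknown. Baron and Kerner \cite{BK} showed that the policy of \cite{VKD} is not optimal in general. They proposed an extension that uses the number of waiting customers to assess the residual production time, and gave conditions for its optimality.

\subsection{Our model.}
We study a single machine serving $n$ classes, with linear holding and backorder costs and no salvage market. Demand is a multivariate compound Poisson process with bounded jumps. Each unit passes through finitely many stages with IFR durations, and the machine may pause before certain designated stages. The controller observes the whole past, including the time spent on the current stage. At any time, it may fill any backorder from stock. The objective is the long-run average cost.

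\subsection{Contributions and method.}
Our main result, Theorem \ref{thm:main}, identifies a policy that is optimal among all non-anticipating policies. It is stated in terms of the \emph{work storage}, which is the stock plus the progress on the current unit. A backorder is filled when the work storage left afterwards is at least a level assigned to its class. The machine pauses when the work storage net of all backorders reaches a base-stock level. The argument has four steps.
\begin{enumerate}
\item For each $k<n$, a monotone fixed-point equation gives the marginal cost of withholding a unit from class $k+1$. It determines a rationing level and a penalty that is passed on to the next class.
\item These marginal costs are computed as if the machine never stopped. The IFR property implies that they still give a lower bound when it does stop.
\item What remains is a single-class production problem. Its optimal base-stock level lies above all rationing levels, so the lower bound is attained.
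\item A verification lemma extends the comparison to all policies, with no stability restriction.
\end{enumerate}
Proposition \ref{prop:counter} shows that base-stock production can be arbitrarily far from optimal without the IFR assumption. We do not describe the optimal policy in that case, and we do not treat discounted costs.

\subsection{Literature review}
Dynamic rationing goes back to Topkis \cite{Topkis}. The work storage variable is due to Ha \cite{Ha00}, who solved the Erlang model with lost sales. Rationing backorders by work storage levels is the form of policy studied in \cite{GVK}. For the optimality of base-stock production with a single class, see Sobel \cite{Sobel}.

Passing a penalty from one level to the next is the device of Clark and Scarf \cite{CS} for serial systems. Arslan, Graves and Roemer \cite{AGR} related rationing with fixed critical levels to a serial system. Additive decompositions of periodic-review rationing problems appear in \cite{BLYZ}; see also \cite{GW}. A difficulty in the present model is that the supply process is itself controlled and carries a state that every class sees.

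The link between marginal costs in singular control and optimal stopping is classical \cite{KS}. Bank \cite{Bank} treated controls limited by an increasing resource, a role played here by low-priority demand. Expected accumulated marginal costs are used to select barriers in L\'evy control and inventory models in \cite{NY,PYZ}. Propositions \ref{prop:marginal}(3) and \ref{prop:fractile} below are statements of that type.

\subsection{Outline}
Section 2 formulates the problem, and Section 3 introduces the class of policies. Section 4 gives the recursion for the levels, and Section 5 shows that it is well defined. Section 6 proves optimality and examines the IFR assumption. Section 7 contains examples. Technical proofs are collected in the appendix.

\section{Problem setting}

There are $n\ge2$ classes. Orders arrive at the epochs of a Poisson process of rate $\lambda>0$. At each epoch, class $k$ requests $\xi_k\in\Z_+$ units. The vectors $\xi=(\xi_1,\dots,\xi_n)$ are i.i.d.\ and satisfy $1\le \xi_1+\dots+\xi_n\le d$ for a constant $d$. Put $\eta_k\coloneqq\xi_1+\dots+\xi_k$, and let $D_k(t)$ be the cumulative demand of classes $1,\dots,k$. Independent Poisson classes correspond to $\xi$ being a random unit vector.

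Each unit passes through stages $0,\dots,r-1$. Stage $i$ has a duration with distribution function $F_i$, where $F_i(0)=0$. All durations are independent of one another and of the demand. Let $m$ be the mean production time of a unit.

\begin{assumption}\label{asm:ifr}
Each $F_i$ is IFR. That is, for every $t>0$, the ratio $(1-F_i(a+t))/(1-F_i(a))$ is non-increasing in $a$ on $\{a\ge0:F_i(a)<1\}$.
\end{assumption}

\begin{assumption}\label{asm:load}
We have $\lambda\E[\eta_n]\,m<1$.
\end{assumption}

If the current unit has spent time $a$ in stage $i$, its \emph{progress} is
\[
\theta\coloneqq\frac{i+\chi_i(a)}{r}\in[0,1).
\]
Here $\chi_i$ is a fixed continuous, strictly increasing map of $\{a\ge0:F_i(a)<1\}$ into $[0,1)$ with $\chi_i(0)=0$. For an exponential stage the elapsed time is irrelevant, and we take $\chi_i\equiv0$ instead. Let $\W\subset\mathbb R$ be the set of numbers $x+\theta$ with $x\in\Z$ and $\theta$ a possible progress.

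Fix a set $\mathcal I\subset\{0,\dots,r-1\}$ containing $0$. The machine may be idle only when $\theta=i/r$ for some $i\in\mathcal I$, and $\theta$ does not change while it is idle. The corresponding \emph{pause points} form the set
\[
\Sp\coloneqq\{x+i/r:x\in\Z,\ i\in\mathcal I\}\subset\W .
\]
The case $r=1$ is the non-preemptive $M/G/1$ model. Identical exponential stages give the $M/E_r/1$ model with observed stages. It can be interrupted at any time if $\mathcal I=\{0,\dots,r-1\}$, and only between units if $\mathcal I=\{0\}$.

Let $I(t)$ be the stock on hand and $B_k(t)$ the number of class-$k$ backorders. A \emph{policy} acts at stopping times $0=\sigma_0\le\sigma_1\le\cdots\to\infty$ of the observed history, possibly with independent randomization. At each of these times it may fill backorders from stock and choose whether the machine works or idles. An arriving order is first recorded as a backorder and may be filled at the same instant. State processes are right-continuous.

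For constants $h>0$ and $b_1>\dots>b_n>0$, the cost rate is
\[
c(t)\coloneqq hI(t)+\sum_{k=1}^nb_kB_k(t).
\]
Given a deterministic initial state, we wish to minimize
\[
J^\pi\coloneqq\limsup_{t\to\infty}\frac1t\,\E\int_0^tc(s)\diff s
\]
over all policies $\pi$.

We describe the state by the \emph{echelon work storages}
\[
W_k\coloneqq I-(B_1+\dots+B_k)+\theta\in\W,\qquad k=0,\dots,n,
\]
whose initial values are denoted by $w_k$. They satisfy $W_0\ge0$ and $W_0\ge W_1\ge\dots\ge W_n$. Production raises all of them by the same amount, and a demand lowers $W_k$ by $\eta_k$, where $\eta_0\coloneqq0$. Filling a class-$j$ backorder lowers $W_0,\dots,W_{j-1}$ by one and leaves the others unchanged. With $b_{n+1}\coloneqq0$ and $\beta_k\coloneqq b_k-b_{k+1}>0$, we have
\begin{equation}\label{eq:cost}
c=(h+b_1)\fl{W_0}-\sum_{k=1}^n\beta_k\fl{W_k}.
\end{equation}
The variables $\sup_{s\le t}|W_k(s)|$ have finite moments of all orders, because they are bounded by a constant plus $D_n(t)$ plus a renewal count.

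Throughout, $y^+=\max(y,0)$, $y^-=\max(-y,0)$ and $\Delta g(w)=g(w+1)-g(w)$. The letter $C$ denotes constants that may change from line to line.

\section{Work-storage rationing policies}

\begin{definition}\label{def:policy}
Given levels $0=z_0\le z_1\le\dots\le z_{n-1}$ and $S\in\Sp$, the policy $\pi^{z,S}$ acts as follows.
\begin{enumerate}
\item The machine is idle when $W_n\in\Sp$ and $W_n\ge S$, and works otherwise.
\item Let $k$ be the smallest index with $B_k\ge1$. One class-$k$ backorder is filled as soon as $W_0-1\ge z_{k-1}$. This rule is repeated for as long as it applies.
\end{enumerate}
\end{definition}

For $r=1$, the stock reserved against a given class therefore drops by at most one unit while a job is in process, and it does so at a critical elapsed time.

Under $\pi^{z,S}$ we have, at all times and for every $k$,
\begin{equation}\label{eq:invariant}
B_k\ge1\quad\Longrightarrow\quad W_{k-1}-1<z_{k-1}.
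\end{equation}
Indeed, if $j\le k$ is the smallest index with $B_j\ge1$, then $W_{k-1}\le W_0<z_{j-1}+1\le z_{k-1}+1$.

Let $P=(P(t);t\ge0)$ be the work storage when the machine always works and there is no demand. This is a non-decreasing strong Markov process on $\W$ that commutes with integer shifts. Put
\[
X_k(t)\coloneqq P(t)-D_k(t),\qquad k=1,\dots,n,
\]
and write $\E_w$ for expectation when $P(0)=w$. Between two actions of a policy, $W_k$ evolves as $X_k$ if the machine works, and has the increments of $-D_k$ if it idles. We use the operators
\[
Rg(w)\coloneqq\E_w\int_0^\infty e^{-\lambda t}g(P(t))\diff t,\qquad
Q_kg(w)\coloneqq\E[g(w-\eta_k)],\qquad A_kg\coloneqq\lambda(Q_kg-g).
\]
Thus $A_k$ is the generator of $W_k$ during idle periods. The next two lemmas are proved in Appendices \ref{app:monotone} and \ref{app:occupation}.

\begin{lemma}\label{lem:monotone}
If $w\le w'$, copies of $P$ started from $w$ and $w'$ can be coupled so that the first never exceeds the second. In particular, $R$ maps non-decreasing functions to non-decreasing functions.
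\end{lemma}

\begin{lemma}\label{lem:occupation}
There are $C,\kappa>0$ such that, for all $k$, $w\in\W$ and $y\in\mathbb R$,
\begin{align*}
\E_w\int_0^\infty1_{\{X_k(t)\le y\}}\diff t&\le C\min\{1+(y-w)^+,\,e^{\kappa(y-w)}\},\\
\E_w\int_0^\infty(y-X_k(t))^+\diff t&\le C\big(1+((y-w)^+)^2\big).
\end{align*}
\end{lemma}

\subsection{Expected costs.}
For $s\in\Sp$, let $\tau_s\coloneqq\inf\{t\ge0:X_n(t)\ge s\}$. Production visits the beginning of every stage, so $X_n(\tau_s)=s$ whenever $X_n(0)\le s$.

Consider a cycle in which $W_n$ waits at $s$ for the next demand, after which the machine works until $W_n$ returns to $s$. Its mean length $\ell(s)$ is finite by Lemma \ref{lem:occupation}. Define a probability measure $\nu_s$ on $\W\cap(-\infty,s]$ by
\begin{equation}\label{eq:nu}
\int g\diff\nu_s\coloneqq\frac1{\ell(s)}\left(\frac{g(s)}\lambda+\E\Big[\E_{s-\eta_n}\int_0^{\tau_s}g(X_n(t))\diff t\Big]\right).
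\end{equation}
It has a finite mean by the same lemma, and $\nu_{s+1}$ is the translate of $\nu_s$ by one.

Under $\pi^{z,S}$, the process $W_n$ runs through i.i.d.\ cycles of this kind with $s=S$, after an initial delay during which $\int(1+|W_n|)\diff t$ has finite mean. The renewal reward theorem gives
\begin{equation}\label{eq:renewal}
\lim_{t\to\infty}\frac1t\,\E\int_0^tg(W_n(s))\diff s=\int g\diff\nu_S
\end{equation}
for every measurable $g$ with $|g(w)|\le C(1+|w|)$.

\section{Selection of levels}\label{sec:levels}

The following interpretation motivates the recursion but is not used in the proofs. Let $f_k(w)$ be the rate at which cost is added by withholding one more unit from class $k+1$, when $W_k$ would otherwise equal $w$. Let $\varphi_k(w)$ be the total added cost if that unit is released at the best time. Until the next demand, the work storage can only rise. The unit should therefore be kept for as long as the rate $f_k+\lambda Q_k\varphi_k$, which includes the effect of that demand, is negative. If the unit cannot be released because class $k+1$ has no backorder, the positive part of this rate is charged to the next echelon.

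\subsection{Rationing levels.}
Start from
\[
p_0(w)\coloneqq(h+b_1)1_{\{w\ge0\}},\qquad\Gamma_0\coloneqq\W\cap[0,\infty),\qquad z_0\coloneqq0 .
\]
For $k=1,\dots,n$, put
\begin{equation}\label{eq:f}
f_k\coloneqq p_{k-1}-\beta_k .
\end{equation}
For $k\le n-1$, let $\varphi_k$ be the limit of the iterates $\mathcal T_k^j0$ as $j\to\infty$, where
\begin{equation}\label{eq:T}
\mathcal T_k\varphi\coloneqq R\big((f_k+\lambda Q_k\varphi)\wedge0\big),
\end{equation}
and define
\begin{equation}\label{eq:H}
H_k\coloneqq f_k+\lambda Q_k\varphi_k,\qquad p_k\coloneqq H_k^+,\qquad
\Gamma_k\coloneqq\{w\in\W:H_k(w)\ge0\},\qquad z_k\coloneqq\inf\Gamma_k .
\end{equation}
Note that $z_k$ depends neither on $\mathcal I$ nor on the order sizes $\xi_{k+1},\dots,\xi_n$.

\subsection{Base-stock level.}
For $k=1,\dots,n-1$, let
\begin{equation}\label{eq:ue}
u_k(w)\coloneqq-\sum_{j\ge0}\varphi_k(w+j),\qquad e_k(w)\coloneqq\sum_{j\ge0}(p_k-f_k)(w+j).
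\end{equation}
We will see that these sums have finitely many non-zero terms. Define
\begin{equation}\label{eq:g}
g_1(w)\coloneqq(h+b_1)\fl w^+-\beta_1\fl w,\qquad g_{k+1}(w)\coloneqq g_k(w)-e_k(w)-\beta_{k+1}\fl w .
\end{equation}
Since $\Delta e_k=f_k-p_k$, induction gives
\begin{equation}\label{eq:Dg}
\Delta g_k=f_k,\qquad k=1,\dots,n .
\end{equation}
Finally, let $S$ be a minimizer over $\Sp$ of
\begin{equation}\label{eq:gamma}
\gamma(s)\coloneqq\int g_n\diff\nu_s ,
\end{equation}
and put $\gamma^*\coloneqq\gamma(S)$. The candidate policy is $\pi^*\coloneqq\pi^{z,S}$.

\section{Existence of candidate levels}

We first analyze one step of the recursion. Part (2) below is what allows the machine to idle, although \eqref{eq:T} involves only uninterrupted production.

\begin{proposition}\label{prop:marginal}
Let $k\le n-1$, and suppose that $f_k$ is bounded and non-decreasing with $f_k(-\infty)<0<f_k(\infty)$. Then $\varphi_k$ exists, $\varphi_k=\mathcal T_k\varphi_k$, and the following hold.
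\begin{enumerate}
\item The functions $\varphi_k$, $H_k$ and $p_k$ are non-decreasing, $z_k$ is finite, and
\[
-C(1+w^-)\le\varphi_k(w)\le0,\qquad0\le p_k\le f_k^+ .
\]
Moreover, $p_k(w)=0$ for $w<z_k$, $\varphi_k(w)=0$ for $w\ge z_k$, and $p_k(w)=f_k(w)$ for $w>z_k+d$.
\item We have $f_k+A_k\varphi_k\le p_k$ on $\W$, with equality on $\Gamma_k$.
\item For all $w\in\W$,
\[
\varphi_k(w)=\E_w\int_0^\infty(f_k-p_k)(X_k(t))\diff t .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the index $k$. Let
\[
\psi(w)\coloneqq\E_w\int_0^\infty(f\wedge0)(X(t))\diff t .
\]
By Lemma \ref{lem:occupation}, $\psi(w)\ge-C(1+w^-)$ and $\psi(w)\to0$ as $w\to\infty$. Conditioning on the first demand epoch gives $\psi=R(f\wedge0+\lambda Q\psi)$.

If $\psi\le\varphi\le0$, then $(f+\lambda Q\varphi)\wedge0\ge f\wedge0+\lambda Q\psi$, so $\psi\le\mathcal T\varphi\le0$. The operator $\mathcal T$ preserves order. By Lemma \ref{lem:monotone}, it also preserves non-decreasing functions. Hence $\mathcal T^j0$ decreases to a non-decreasing function $\varphi$ with $\psi\le\varphi\le0$. By monotone convergence,
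\begin{equation}\label{eq:fixed}
\varphi=R(H\wedge0).
\end{equation}

(1) The function $H$ is non-decreasing, $H\le f$, and $H(\infty)=f(\infty)>0$. Hence $z$ is finite, $0\le p\le f^+$, and $p=0$ below $z$.

Since $P$ is non-decreasing, \eqref{eq:fixed} gives $\varphi=0$ on $\Gamma$, which contains every point of $\W$ above $z$. Suppose that $z\in\W\setminus\Gamma$. Then $z$ is a limit of points of $\W$ from the right, so it belongs to a non-exponential stage. Starting from $z$ we have $P(t)>z$ for all $t>0$, and again $\varphi(z)=0$.

For $w>z+d$, we have $Q\varphi(w)=0$ and $w\in\Gamma$, so $p(w)=H(w)=f(w)$.

(2) Both $H\wedge0$ and $P$ are non-decreasing, so \eqref{eq:fixed} gives $\lambda\varphi\ge H\wedge0$. Therefore
\[
f+A\varphi=H-\lambda\varphi\le H-H\wedge0=p .
\]
On $\Gamma$ we have $\varphi=0$ and $H=p$, so equality holds.

(3) Let $\zeta_j$ be the $j$th demand epoch. Since $H\wedge0=f-p+\lambda Q\varphi$, equation \eqref{eq:fixed} is the case $j=1$ of
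\[
\varphi(w)=\E_w\Big[\int_0^{\zeta_j}(f-p)(X(t))\diff t+\varphi(X(\zeta_j))\Big].
\]
The general case follows from the strong Markov property. As $j\to\infty$,
\[
0\ge\E_w\varphi(X(\zeta_j))\ge\E_w\psi(X(\zeta_j))=\E_w\int_{\zeta_j}^\infty(f\wedge0)(X(t))\diff t\to0 .
\]
The function $f-p$ is bounded and vanishes above $z+d$. Lemma \ref{lem:occupation} and dominated convergence complete the proof.
\end{proof}

\begin{theorem}\label{thm:existence}
The recursion of Section \ref{sec:levels} is well defined, and $\Gamma_0\supset\Gamma_1\supset\dots\supset\Gamma_{n-1}$. The function $\gamma$ attains its minimum on $\Sp$, and every minimizer $S$ belongs to $\Gamma_{n-1}$. In particular,
\[
0=z_0\le z_1\le\dots\le z_{n-1}\le S .
\]
\end{theorem}

\begin{proof}
We claim that each $f_k$ is non-decreasing, equals $-\beta_k$ near $-\infty$, and equals $h+b_{k+1}$ near $+\infty$. This is clear for $k=1$. It passes from $k$ to $k+1$ by Proposition \ref{prop:marginal}(1) and \eqref{eq:f}. The proposition therefore applies at every step.

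It follows that the sums in \eqref{eq:ue} are finite, and that
\begin{equation}\label{eq:bounds}
0\le u_k(w)\le C(1+(w^-)^2),\qquad|e_k(w)|\le C(1+w^-),\qquad|g_k(w)|\le C(1+|w|).
\end{equation}

If $w\notin\Gamma_{k-1}$, then $p_{k-1}(w)=0$, so $H_k(w)\le f_k(w)=-\beta_k<0$. Hence $\Gamma_k\subset\Gamma_{k-1}$.

By \eqref{eq:Dg} and the translation property of $\nu_s$,
\[
\gamma(s+1)-\gamma(s)=\int f_n\diff\nu_s .
\]
The right-hand side tends to $h>0$ as $s\to\infty$. If $s\notin\Gamma_{n-1}$, then $f_n=-b_n$ on $\W\cap(-\infty,s]$, and the right-hand side equals $-b_n<0$. The set $\Sp$ consists of finitely many translates of $\Z$. Thus $\gamma$ attains its minimum, and no minimizer lies outside $\Gamma_{n-1}$.
\end{proof}

\section{Verification of optimality}

We first split the cost rate into one term for each echelon and a non-negative remainder.

\begin{lemma}\label{lem:split}
In every state,
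\begin{equation}\label{eq:split}
c=\sum_{k=1}^n\sum_{j=1}^{B_k}p_{k-1}(W_{k-1}-j)+\sum_{k=1}^{n-1}e_k(W_k)+g_n(W_n).
\end{equation}
The double sum is non-negative, and it vanishes under $\pi^*$.
\end{lemma}

\begin{proof}
Put $\hat g_0(w)\coloneqq(h+b_1)\fl w^+$ and $\hat g_k\coloneqq g_k-e_k$ for $1\le k\le n-1$. Then $\Delta\hat g_k=p_k$. Since $W_k=W_{k-1}-B_k$, the $k$th inner sum equals $\hat g_{k-1}(W_{k-1})-\hat g_{k-1}(W_k)$.

Substitute this and $e_k=g_k-\hat g_k$ into the right-hand side of \eqref{eq:split}. It becomes
\[
\hat g_0(W_0)+\sum_{k=1}^n(g_k-\hat g_{k-1})(W_k)=\hat g_0(W_0)-\sum_{k=1}^n\beta_k\fl{W_k}.
\]
This equals $c$ by \eqref{eq:cost}, because $W_0\ge0$. The last assertion follows from \eqref{eq:invariant}, since $p_{k-1}$ vanishes below $z_{k-1}$.
\end{proof}

The next lemma handles the echelons $k<n$.

\begin{lemma}\label{lem:echelon}
For $1\le k\le n-1$, every policy and every bounded stopping time $\sigma$,
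\begin{equation}\label{eq:echelon}
\E\Big[u_k(W_k(\sigma))+\int_0^\sigma e_k(W_k(t))\diff t\Big]\ge u_k(w_k).
\end{equation}
Equality holds under $\pi^*$.
\end{lemma}

\begin{proof}
We consider separately the three ways in which $W_k$ evolves.

(a) \emph{The machine works.} Sum the identity in Proposition \ref{prop:marginal}(3) over $w,w+1,\dots$. Lemma \ref{lem:occupation} justifies Fubini's theorem, and we obtain
\[
u_k(w)=\E_w\int_0^\infty e_k(X_k(t))\diff t .
\]
By the strong Markov property, $u_k(W_k)+\int e_k(W_k)\diff t$ has conditional expected increment zero between any two bounded stopping times that are not separated by an action.

(b) \emph{The machine idles.} The same process then has drift
\[
A_ku_k(w)+e_k(w)=\sum_{j\ge0}(p_k-f_k-A_k\varphi_k)(w+j).
\]
By Proposition \ref{prop:marginal}(2), this is non-negative, and it is zero for $w\in\Gamma_k$.

(c) \emph{A backorder is filled.} Either $W_k$ does not change, or it moves from some $w$ to $w-1$. In the latter case $u_k(W_k)$ increases by $-\varphi_k(w-1)\ge0$. This increase is zero if $w-1\ge z_k$.

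Adding the increments up to time $\sigma\wedge\sigma_j$ gives \eqref{eq:echelon} at that time. We may let $j\to\infty$ by dominated convergence, using \eqref{eq:bounds} and the moments of $\sup_{s\le t}|W_k(s)|$.

Under $\pi^*$, the machine idles only when $W_k\ge W_n\ge S$. Then $W_k\in\Gamma_k$ by Theorem \ref{thm:existence}, so the drift in (b) is zero. A fill changes $W_k$ only if it serves a class $j>k$. Just before such a fill, $B_1=\dots=B_{j-1}=0$, so
\[
W_k-1=W_0-1\ge z_{j-1}\ge z_k .
\]
Hence the increase in (c) is zero as well.
\end{proof}

The last echelon is not affected by allocation. The following lemma is proved in Appendix \ref{app:last}.

\begin{lemma}\label{lem:last}
There is a function $v$ on $\W$, with $v(w)\le C(1+(w^-)^2)$, such that for every policy and every bounded stopping time $\sigma$,
\[
\E\Big[v(W_n(\sigma))+\int_0^\sigma\big(g_n(W_n(t))-\gamma^*\big)\diff t\Big]\ge v(w_n).
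\]
\end{lemma}

Let $N\coloneqq\fl{W_n}^-$ be the net shortage. The verification lemma below removes the terminal terms without restricting the class of policies. Its proof is in Appendix \ref{app:verification}.

\begin{lemma}\label{lem:verification}
Suppose that, under some policy, there is a constant $C$ such that
\begin{equation}\label{eq:lower}
\E\int_0^\sigma c(t)\diff t\ge\gamma^*\,\E[\sigma]-C\big(1+\E[N(\sigma)^2]\big)
\end{equation}
for all bounded stopping times $\sigma$. Then $\liminf_{t\to\infty}t^{-1}\E\int_0^tc(s)\diff s\ge\gamma^*$.
\end{lemma}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{asm:ifr} and \ref{asm:load}, the policy $\pi^*=\pi^{z,S}$ with the levels of Section \ref{sec:levels} is optimal. For every initial state and every policy $\pi$,
\[
J^{\pi^*}=\gamma^*\le\liminf_{t\to\infty}\frac1t\,\E\int_0^tc(s)\diff s\le J^\pi,
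\]
where the expectation is taken under $\pi$.
\end{theorem}

\begin{proof}
Fix any policy. Since $W_k^-\le N$ for all $k$, the bounds in \eqref{eq:bounds} and Lemma \ref{lem:last} give
\[
\sum_{k=1}^{n-1}u_k(W_k)+v(W_n)\le C(1+N^2).
\]
Lemmas \ref{lem:split}, \ref{lem:echelon} and \ref{lem:last} therefore imply \eqref{eq:lower}. The lower bound follows from Lemma \ref{lem:verification}.

Under $\pi^*$, the equality cases of Lemmas \ref{lem:split} and \ref{lem:echelon} give
\[
\E\int_0^tc(s)\diff s=\E\int_0^tg_n(W_n(s))\diff s+\sum_{k=1}^{n-1}\big(u_k(w_k)-\E[u_k(W_k(t))]\big).
\]
Since $u_k\ge0$, equation \eqref{eq:renewal} yields $J^{\pi^*}\le\gamma(S)=\gamma^*$.
\end{proof}

\subsection{Significance of Assumption \ref{asm:ifr}.}
Take $r=1$. We say that a policy has \emph{base-stock production} if, for some integer $S$, a free machine starts a new unit exactly when $I-\sum_kB_k<S$. Its allocation rule may be arbitrary. Theorem \ref{thm:main} shows that such a policy is optimal for IFR production times. Outside that class, even this part of the conclusion fails. The proof is in Appendix \ref{app:counter}.

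\begin{proposition}\label{prop:counter}
For every $K>0$ there is an instance with two independent Poisson classes and a two-phase hyperexponential production time, satisfying Assumption \ref{asm:load}, in which
\[
J^\pi\ge K\inf_{\pi'}J^{\pi'}>0
\]
for every policy $\pi$ with base-stock production.
\end{proposition}

In these instances a job is occasionally very long. It is then better to accumulate low-priority orders and produce them in campaigns, protected by a reserve that is held only during the campaign.

\section{Examples}

\subsection{A marginal-cost characterization.}
Suppose that every stage is exponential or deterministic. Then $P$ visits every point of $\W$ above its starting point. For $k\le n-1$ and $w\in\W$, let $\tau_{k,w}\coloneqq\inf\{t\ge0:X_k(t)\ge w\}$ and
\[
a_k(w)\coloneqq f_k(w)+\lambda\,\E\Big[\E_{w-\eta_k}\int_0^{\tau_{k,w}}f_k(X_k(t))\diff t\Big].
\]
As in \eqref{eq:nu}, this is a positive multiple of the long-run average of $f_k$ in a system that serves only classes $1,\dots,k$ and pauses at $w$.

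\begin{proposition}\label{prop:fractile}
In this setting, $a_k\ge0$ on $\Gamma_k$ and $a_k\le0$ on $\W\setminus\Gamma_k$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:marginal}(3) at $w-\eta_k$ and use the strong Markov property at $\tau_{k,w}$. This gives
\[
a_k(w)=(f_k+A_k\varphi_k)(w)+\lambda\,\E\Big[\E_{w-\eta_k}\int_0^{\tau_{k,w}}p_k(X_k(t))\diff t\Big].
\]
On $\Gamma_k$, both terms are non-negative by Proposition \ref{prop:marginal}(2). Outside $\Gamma_k$, the first is non-positive by the same result, and the second is zero.
\end{proof}

\subsection{Erlang and deterministic production.}
Consider either $r$ identical exponential stages, or one deterministic stage with $\chi_0(a)=a/m$. Let $V$ be the stationary unfinished work, in units of the product, of the queue fed by class $1$ alone. In the Erlang case this is the number of unfinished stages divided by $r$. Then $a_1(w)$ is a positive multiple of $(h+b_1)\Prob(V\le w)-\beta_1$. Hence $z_1$ is a quantile of $V$ of order
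\[
\frac{b_1-b_2}{h+b_1}.
\]

For exponential production and unit Poisson demand with class-$1$ load $\varrho_1$, we have $\Prob(V>w)=\varrho_1^{w+1}$ for $w\in\Z_+$. Up to ties, $z_1$ is then the least such $w$ with $\varrho_1^{w+1}\le(h+b_2)/(h+b_1)$, in agreement with \cite{VKD}.

For the $M/D/1$ model, $\Prob(V\le w)=(1-\varrho_1)e^{\varrho_1w}$ on $[0,1]$. With $\varrho_1=0.4$, $h=b_2=1$ and $b_1=7$, we obtain
\[
z_1=\frac{\log1.25}{0.4}\approx0.558 .
\]
Thus the last unit in stock is withheld from class $2$ until the job in process is about $56\%$ complete. This level is the same for every class-$2$ arrival rate that keeps the system stable.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:monotone}}\label{app:monotone}
Consider the stage that contains $w'$. The copy started from $w$ spends in this stage either a full duration, or the remainder of a duration after a smaller elapsed time. By Assumption \ref{asm:ifr}, this time is stochastically at least the time that the copy started from $w'$ has left in the stage. Couple the two times in that order, and use the same durations for all later stages.

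The copy started from $w'$ then leaves every stage no later than the other copy. When both are in the same stage, it has the larger elapsed time. Hence it is never below the other copy. \qed

\subsection{Proof of Lemma \ref{lem:occupation}}\label{app:occupation}
Since $X_k\ge X_n$, it suffices to treat $k=n$. Let $\Pi(t)$ be the number of units completed by time $t$ when production starts afresh and never stops. By Lemma \ref{lem:monotone}, we may assume that
\[
X_n(t)-w\ge\Pi(t)-D_n(t)-1 .
\]
An IFR survival function is submultiplicative, so production times have a finite exponential moment.

Fix $\mu$ with $\lambda\E[\eta_n]<\mu<1/m$. Chernoff's bound gives $\Prob(\Pi(t)\le\mu t)\le Ce^{-\varepsilon t}$ for some $\varepsilon>0$. By independence,
\[
\E_w\big[e^{-\kappa(X_n(t)-w)}\big]\le e^\kappa\big(e^{-\kappa\mu t}+Ce^{-\varepsilon t}\big)\exp\big(\lambda t(\E[e^{\kappa\eta_n}]-1)\big).
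\]
For small $\kappa>0$, the right-hand side is at most $Ce^{-\delta t}$ with $\delta>0$. Hence
\[
\Prob_w(X_n(t)\le y)\le\min\{1,Ce^{\kappa(y-w)-\delta t}\}.
\]
Integrating over $t$ gives the first estimate. Integrating the first estimate over all levels below $y$ gives the second. \qed

\subsection{Proof of Lemma \ref{lem:last}}\label{app:last}
For $s\in\Sp$ and $w\le s$, put
\[
K(w,s)\coloneqq\E_w\int_0^{\tau_s}\big(g_n(X_n(t))-\gamma^*\big)\diff t .
\]
By \eqref{eq:bounds} and Lemma \ref{lem:occupation},
\begin{equation}\label{eq:Kbound}
|K(w,s)|\le C\big((1+|s|)(1+s-w)+(s-w)^2\big).
\end{equation}
Since $X_n(\tau_s)=s$, we have $K(w,s')=K(w,s)+K(s,s')$ for $s\le s'$ in $\Sp$. Hence
\[
v(w)\coloneqq K(w,s)-K(S,s),\qquad s\in\Sp,\quad s\ge\max(w,S),
\]
does not depend on $s$. It satisfies
\begin{equation}\label{eq:vK}
v(w)-v(s)=K(w,s),\qquad w\le s,\quad s\in\Sp .
\end{equation}

\emph{Growth.} By \eqref{eq:Kbound}, $|v(w)|\le C(1+w^2)$. Since $\Delta g_n\le h$, with equality near $+\infty$, we have $g_n(y)\ge hy-C$ on $\W$. Translation invariance then gives
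\[
K(j,j+1)\ge hj\,\E_0[\tau_1]-C,\qquad j\in\Z .
\]
Thus $K(S,s)$ grows quadratically along the integers $s\to\infty$, whereas $K(w,\lceil w\rceil)\le C(1+|w|)$. It follows that $v(w)\to-\infty$ as $w\to\infty$. Therefore $v(w)\le C(1+(w^-)^2)$.

\emph{The machine works.} By \eqref{eq:vK} and the strong Markov property, for every bounded stopping time $\sigma$ and every $s\in\Sp$ with $s\ge w$,
\[
v(w)=\E_w\Big[v(X_n(\sigma\wedge\tau_s))+\int_0^{\sigma\wedge\tau_s}\big(g_n(X_n(t))-\gamma^*\big)\diff t\Big].
\]
Letting $s\to\infty$ removes $\tau_s$, by dominated convergence.

\emph{The machine idles.} Then $W_n$ equals some $s\in\Sp$. By \eqref{eq:vK} and \eqref{eq:nu}, the drift of $v(W_n)+\int(g_n(W_n)-\gamma^*)\diff t$ is
\[
g_n(s)-\gamma^*+\lambda\,\E[K(s-\eta_n,s)]=\lambda\ell(s)\big(\gamma(s)-\gamma^*\big)\ge0 .
\]

Filling backorders does not change $W_n$. The result follows by adding increments as in the proof of Lemma \ref{lem:echelon}. \qed

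\subsection{Proof of Lemma \ref{lem:verification}}\label{app:verification}
We may assume that the lower limit is finite. Let $t\to\infty$ along a sequence that attains it. Since $N\le c/b_n$, along this sequence
\begin{equation}\label{eq:Nint}
\E\int_0^tN(s)\diff s\le Ct .
\end{equation}
In particular, there is a deterministic $t'\in[t-t^{0.9},t]$ with $\E[N(t')]\le Ct^{0.1}$.

For integers $L>N(0)$, let $\varsigma_L\coloneqq\inf\{s\ge0:N(s)\ge L\}$. The process $N$ increases only at demand epochs, and then by at most $d$. The compensation formula gives
\[
\Prob(\varsigma_L\le t)\le\lambda\,\E\int_0^t1_{\{L-d\le N(s)<L\}}\diff s .
\]
Multiplying by $L$, summing, and using \eqref{eq:Nint}, we obtain
\[
\sum_{L>N(0)}L\,\Prob(\varsigma_L\le t)\le\lambda d\,\E\int_0^t(N(s)+d)\diff s\le Ct .
\]
The sum of $1/L$ over $t^{0.6}\le L\le t^{0.8}$ is asymptotic to $0.2\log t$. Hence, for large $t$, some $L$ in this range satisfies
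\[
L^2\,\Prob(\varsigma_L\le t)\le\frac{Ct}{\log t}.
\]

Take $\sigma\coloneqq\varsigma_L\wedge t'$. Then $\Prob(\varsigma_L\le t)\to0$, so $\E[\sigma]/t\to1$. Moreover,
\[
\E[N(\sigma)^2]\le(L+d)^2\,\Prob(\varsigma_L\le t)+L\,\E[N(t')]=o(t).
\]
Since $c\ge0$ and $\sigma\le t$, inequality \eqref{eq:lower} gives $\E\int_0^tc(s)\diff s\ge\gamma^*t-o(t)$. \qed

\subsection{Proof of Proposition \ref{prop:counter}}\label{app:counter}
Fix an integer $M\ge2$ and put $\delta\coloneqq1/M$. Classes $1$ and $2$ have unit demands at rates $\delta$ and $M$, respectively. Let $h=1$ and $b_1=M^2$; the value of $b_2$ is chosen below.

The production time $T$ is exponential with mean $1$ with probability $q$, and exponential with mean $q^2$ otherwise. All $O(\cdot)$ terms refer to $q\downarrow0$ with $M$ fixed. We have
\[
\E[T^j]=j!\,q+O(q^2)\quad(j=1,2,3),\qquad\varrho\coloneqq(M+\delta)\E[T]=(M+\delta)q+O(q^2).
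\]

\emph{(i) Base-stock production.} After an initial period, $S-(I-B_1-B_2)$ is the number of customers in an $M/G/1$ queue. The machine is therefore idle for a long-run fraction $1-\varrho$ of the time.

Idle time with stock on hand costs at least $1$ per unit time. During idle time without stock, demands arrive at rate at least $M$, and each starts a job with no stock on hand. Class-$1$ orders that arrive during such a job must wait until it ends. Their expected cost during the job is $b_1\delta\,\E[T^2]/2\ge Mq$. Hence, for $q\le M^{-2}$, every policy with base-stock production satisfies
\begin{equation}\label{eq:bslower}
J^\pi\ge(1-\varrho)\min\{1,M^2q\}=(1-\varrho)M^2q .
\end{equation}

\emph{(ii) A campaign policy.} Class-$1$ orders are filled whenever stock is available. Outside campaigns no stock is kept, and the machine works only when $B_1\ge1$. A campaign begins when the machine is free, $B_1=0$ and $B_2\ge M$.

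During a campaign the machine works continuously. A finished unit goes to a class-$1$ backorder if there is one. Otherwise it goes to stock if the stock is empty, and to class $2$ if it is not. The campaign ends when $I=B_2=1$, and the stored unit then fills the last backorder.

We may start from the empty state, since any initial stock and backorders can be cleared at finite expected cost. The policy regenerates at the end of each campaign. A cycle consists of the wait for $M$ class-$2$ orders, the rest of any class-$1$ busy period, and a stable $M/G/1$ busy period. All of these have finite moments of every order. Hence the long-run average of $B_2$ is finite. It does not depend on $b_2$, so we can choose $b_2\in(0,b_1)$ for which class-$2$ backorders cost at most $q$ per unit time.

The stock is at most one and is held only while the machine works. Holding costs are thus at most $\varrho$ per unit time.

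It remains to bound the class-$1$ backorders. Working time splits into busy periods of an $M/G/1$ queue with arrival rate $\delta$, in which each class-$1$ order adds one job. Let $Y$ be the number of jobs in this queue. The busy periods are of three types.
\begin{enumerate}
\item[(0)] Those started by a class-$1$ order outside a campaign. They occur at long-run rate at most $\delta$, and $B_1=Y$.
\item[(1)] Those that open a campaign. Each campaign clears at least $M$ class-$2$ orders, so they occur at rate at most $1$. Here $B_1=(Y-1)^+$.
\item[(2)] Those started during a campaign with one unit in stock. Each ends with a class-$2$ delivery, so they occur at rate at most $M$. Here $B_1=(Y-2)^+$.
\end{enumerate}

Let $\Lambda$ be a Poisson process of rate $\delta$, independent of $T$. In a busy period of type $j$, the first job contributes $\E\int_0^T(\Lambda(t)+1-j)^+\diff t$ to the expected integral of $B_1$. Using $(x-1)^+\le x(x-1)/2$ for $x\in\Z_+$, these contributions for $j=0,1,2$ are at most
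\[
\E[T]+\frac\delta2\E[T^2],\qquad\frac\delta2\E[T^2],\qquad\frac{\delta^2}6\E[T^3].
\]

The rest of the busy period contributes $O(q^2)$. Indeed, if the first job leaves $i$ jobs behind, the remaining expected integral of $Y$ is $i\alpha+i(i-1)\bar\tau/2$. Here $\alpha$ and $\bar\tau$ are the mean integral of $Y$ over a busy period and its mean length. Both are $O(q)$ by the Pollaczek--Khinchine formula, and so is $\E[\Lambda(T)^2]$.

Class-$1$ backorders therefore cost at most
\[
M^2\big(\delta(1+\delta)+\delta+M\delta^2\big)q+O(q^2)=(3M+1)q+O(q^2)
\]
per unit time. Altogether, the campaign policy costs at most $(4M+3)q+O(q^2)$.

Comparing with \eqref{eq:bslower}, the ratio of the two costs exceeds $K$ if we first choose $M$ with $M^2/(4M+3)>K$ and then take $q$ small.

Finally, the optimal cost is positive. At any time, either $I\ge1$, and cost accrues at rate at least $1$, or $I=0$. Demands that arrive when $I=0$ do so at rate $M+\delta$. Each waits at least until the next completion, and the conditional mean of that wait is at least $q^2$. Hence every policy costs at least $\min\{1,b_2Mq^2\}$ per unit time. \qed

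\begin{thebibliography}{99}

\bibitem{ABB} H.~Abouee-Mehrizi, B.~Balc{\i}o\u{g}lu, and O.~Baron. Strategies for a centralized single product multiclass $M/G/1$ make-to-stock queue. \emph{Oper. Res.}, 60(4):803--812, 2012.

\bibitem{AGR} H.~Arslan, S.~C. Graves, and T.~A. Roemer. A single-product inventory model for multiple demand classes. \emph{Manag. Sci.}, 53(9):1486--1500, 2007.

\bibitem{Bank} P.~Bank. Optimal control under a dynamic fuel constraint. \emph{SIAM J. Control Optim.}, 44(4):1529--1541, 2005.

\bibitem{BLYZ} L.~Bao, Z.~Liu, Y.~Yu, and W.~Zhang. On the decomposition property for a dynamic inventory rationing problem with multiple demand classes and backorder. \emph{European J. Oper. Res.}, 265(1):99--106, 2018.

\bibitem{BK} O.~Baron and Y.~Kerner. A queueing approach to a multi class $M/G/1$ make-to-stock with backlog. \emph{Oper. Res. Lett.}, 44(5):666--671, 2016.

\bibitem{CS} A.~J. Clark and H.~Scarf. Optimal policies for a multi-echelon inventory problem. \emph{Manag. Sci.}, 6(4):475--490, 1960.

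\bibitem{VKD} F.~de~V\'ericourt, F.~Karaesmen, and Y.~Dallery. Optimal stock allocation for a capacitated supply system. \emph{Manag. Sci.}, 48(11):1486--1501, 2002.

\bibitem{GVK} J.-P. Gayon, F.~de~V\'ericourt, and F.~Karaesmen. Stock rationing in an $M/E_r/1$ multi-class make-to-stock queue with backorders. \emph{IIE Transactions}, 41(12):1096--1109, 2009.

\bibitem{GW} X.~Gong and T.~Wang. Preservation of additive convexity and its applications in stochastic optimization problems. \emph{Oper. Res.}, 69(4):1015--1024, 2021.

\bibitem{Ha97} A.~Y. Ha. Stock-rationing policy for a make-to-stock production system with two priority classes and backordering. \emph{Naval Res. Logist.}, 44(5):457--472, 1997.

\bibitem{Ha00} A.~Y. Ha. Stock rationing in an $M/E_k/1$ make-to-stock queue. \emph{Manag. Sci.}, 46(1):77--87, 2000.

\bibitem{KS} I.~Karatzas and S.~E. Shreve. Connections between optimal stopping and singular stochastic control I. Monotone follower problems. \emph{SIAM J. Control Optim.}, 22(6):856--877, 1984.

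\bibitem{NY} K.~Noba and K.~Yamazaki. On singular control for L\'evy processes. \emph{Math. Oper. Res.}, 48(3):1213--1234, 2023.

\bibitem{PYZ} J.-L. P\'erez, K.~Yamazaki, and Q.~Zhang. An inventory system with two supply modes and L\'evy demand. arXiv:2510.26039, 2025.

\bibitem{Sobel} M.~J. Sobel. The optimality of full service policies. \emph{Oper. Res.}, 30(4):636--649, 1982.

\bibitem{Topkis} D.~M. Topkis. Optimal ordering and rationing policies in a nonstationary dynamic inventory model with $n$ demand classes. \emph{Manag. Sci.}, 15(3):160--176, 1968.

\end{thebibliography}
\end{document}
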